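\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\Cl}{\mathcal{C}l_2(J,R)}
\newcommand{\eop}{\rule{2mm}{2mm}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Empty resolvent sets and Clifford symmetry]{On $J$-self-adjoint extensions with empty resolvent set for arbitrary deficiency indices}
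\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed densely defined symmetric operator commuting with a fundamental symmetry $J$. For simple $S$ with deficiency indices $\langle2,2\rangle$, Kuzhel and Trunk proved that a $J$-self-adjoint extension with empty resolvent set exists exactly when $S$ commutes with a Clifford algebra $\mathcal{C}l_2(J,R)$. We give a necessary and sufficient condition for all deficiency indices, finite or infinite, without assuming simplicity. It asks for a restriction $T$ of $S^*$ which commutes with a Clifford algebra in a subspace, satisfies an index condition, and has larger non-Hermitian rank than $T^*$. We find the optimal bound for the non-Hermitian rank of $T^*$. As a consequence, we determine all deficiency indices for which an empty resolvent set forces an exact Clifford symmetry of a summand of a symmetric extension of $S$. The examples concern point interactions, momentum operators, and couplings of partial and ordinary differential operators.
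\end{abstract}
\maketitle

\section{Introduction}
Let $J\neq\pm I$ be a fundamental symmetry ($J=J^*$, $J^2=I$) in a Hilbert space $(\fH,(\cdot,\cdot))$. The form $[\cdot,\cdot]=(J\cdot,\cdot)$ turns $\fH$ into a Krein space, and
$$
\fH=\fH_+\oplus\fH_-,\qquad \fH_\pm=P_\pm\fH,\quad P_\pm=\tfrac12(I\pm J).
$$
A densely defined operator $A$ is $J$-self-adjoint if $A^*J=JA$. Its spectrum is symmetric about the real axis, but it may fill the complex plane.

Throughout, $S$ is a closed densely defined symmetric operator with
$$
SJ=JS .
$$
Thus $S=S_+\oplus S_-$, where $S_\pm$ acts in $\fH_\pm$. We write $\langle p,p'\rangle$ and $\langle q,q'\rangle$ for the deficiency indices of $S_+$ and $S_-$, and $\Sigma_J$ for the set of $J$-self-adjoint extensions of $S$. The problem is to describe those $S$ for which $\Sigma_J$ contains an operator with empty resolvent set.

Kuzhel and Trunk solved it for simple $S$ with $p=p'=q=q'=1$. By \cite[Theorem 4.3]{KT}, such an operator exists if and only if
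$$
SR=RS,\qquad JR=-RJ
$$
for some fundamental symmetry $R$. In other words, $S$ commutes with the Clifford algebra $\Cl=\mbox{span}\{I,J,R,JR\}$. Operators with this symmetry are studied in \cite{AKG,HK,KP}. In particular, Kuzhel and Patsiuk \cite[Section 2.2]{KP} showed that it remains sufficient for higher deficiency indices. The case of a zero characteristic function is treated in \cite{KSV}. We know of no earlier converse beyond the indices $\langle2,2\rangle$.

Here the problem is solved without any assumption on the indices and without simplicity. For a closed densely defined operator $T$, let $r(T)$ be the rank of the form $(Tf,g)-(f,Tg)$. We call $T$ a \emph{Clifford part} of $S^*$ if $T\subset S^*$ acts in a $J$-invariant subspace and commutes there with an algebra $\Cl$. Our main result (Theorem \ref{main}) is that \emph{$\Sigma_J$ contains an operator with empty resolvent set if and only if $S^*$ has a Clifford part $T$ such that}
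\begin{equation}\label{ineq}
r(T^*)<r(T)
\end{equation}
\emph{and $T\cap T^*$ has an extension in $\Sigma_J$.} The last requirement is an equality between deficiency indices. For finite indices it only says that $\Sigma_J\neq\emptyset$. In the situation of \cite{KT} one has $T=S^*$, and (\ref{ineq}) reads $0<4$.

The number $r(T^*)$ measures how far the symmetry is from being exact: $R$ commutes with a symmetric extension of $S$ on a subspace of codimension at most $r(T^*)$ (Lemma \ref{hat}). To state the best bound for this number, we call $S$ \emph{balanced} if
\begin{equation}\label{bal}
p=p',\qquad q=q',\qquad n:=\min\{p,q\}<\infty .
\end{equation}
Assume that $\Sigma_J\neq\emptyset$. Then the following holds.
\begin{itemize}
\item If $S$ is not balanced, then extensions with empty resolvent set always exist, and one can take $r(T^*)=0$.
\item If $S$ is balanced and such extensions exist, then one can take
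$$
r(T^*)\leq4(n-1).
$$
\item This bound is attained for all $p,q$ with $1\leq n<\infty$ (Theorem \ref{sharp}).
\end{itemize}
For $n=1$ the bound is zero, and the theorem of Kuzhel and Trunk follows. After passing to a summand of a symmetric extension, their equivalence holds for all deficiency indices except the balanced ones with $n\geq2$, and it fails for each of those (Corollary \ref{exact} and Theorem \ref{sharp}).

The proof in \cite{KT} rests on an explicit $2\times2$ determinant. We obtain $R$ instead from the neutral subspace spanned by holomorphic families of eigenvectors. The idea that such families with equal norms produce an intertwining isometry goes back to Cowen and Douglas \cite{CD}.

Section 2 collects the auxiliary notions. Section 3 deals with an individual extension, and Section 4 contains the main theorem and the proof of its sharpness. In Section 5 we show that exact symmetry fails already for a Schr\"odinger operator with one $\delta$-interaction, and we settle the problem for two further classes of differential operators.

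We write $\cD(A)$, $\cR(A)$, $\rho(A)$ for the domain, range and resolvent set of $A$, and $\dC_\pm$ for the open upper and lower half-planes. Deficiency indices are cardinal numbers, while ranks take values in $\{0,1,\dots,\infty\}$. Proofs end with \eop.

\section{Preliminaries}
\subsection{Extensions of $S$.}
We refer to \cite{AG,BHS} for the extension theory of symmetric operators and relations. Put $\fN_\mu(S)=\ker(S^*-\mu I)$, so that $p=\dim\fN_i(S_+)$ and $p'=\dim\fN_{-i}(S_+)$, and similarly for $q,q'$.

An operator $A$ lies in $\Sigma_J$ if and only if $JA$ is a self-adjoint extension of $JS=S_+\oplus(-S_-)$. Hence $A\subset S^*$, and
\begin{equation}\label{ind}
\Sigma_J\neq\emptyset\quad\iff\quad p+q'=p'+q .
\end{equation}
Replacing $J$ by $-J$ interchanges $S_+$ and $S_-$ and leaves $\Sigma_J$ unchanged.

We call $B$ \emph{$J$-symmetric} if $JB$ is symmetric. A finite-dimensional symmetric extension lowers both deficiency indices by the same finite number. This gives the following fact.

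\begin{lemma}\label{fin}
If a closed densely defined operator has a $J$-self-adjoint extension, then so does each of its finite-dimensional $J$-symmetric extensions.
\end{lemma}

\subsection{The non-Hermitian rank.}
For a closed densely defined operator $T$ in a Hilbert space $\mathfrak K$ put
$$
\omega_T(f,g)=\frac1i\big((Tf,g)-(f,Tg)\big),\qquad f,g\in\cD(T).
$$
Let $T_0=T\cap T^*$, where the intersection is that of graphs. This is a closed symmetric operator, not necessarily densely defined. Its domain is the null space of each of the Hermitian forms $\omega_T$ and $\omega_{T^*}$. The \emph{non-Hermitian rank} $r(T)$ is the rank of $\omega_T$. Thus
$$
r(T)=\dim\cD(T)/\cD(T_0),\qquad r(T^*)=\dim\cD(T^*)/\cD(T_0).
$$

\begin{lemma}\label{count}
Let $r(T)<\infty$, $\mu\in\dC_+$ and $\nu\in\dC_-$. Then
$$
\dim\ker(T-\mu I)+\dim\ker(T-\nu I)\geq r(T)-r(T^*).
$$
Equality holds if $T-\mu I$ and $T-\nu I$ are surjective.
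\end{lemma}
\emph{Proof.} The sum of the graphs of $T$ and $T^*$ is a finite-dimensional extension of the graph of $T^*$. Hence it is closed and equals the adjoint relation $T_0^*$. By von Neumann's formula for symmetric relations,
\begin{equation}\label{vn}
\codim\cR(T_0-\mu I)+\codim\cR(T_0-\nu I)=\dim T_0^*/T_0=r(T)+r(T^*).
\end{equation}
The operator $T-\mu I$ induces a linear map
$$
\cD(T)/\cD(T_0)\to\mathfrak K/\cR(T_0-\mu I).
$$
Since $T_0-\mu I$ is injective, the kernel of this map is isomorphic to $\ker(T-\mu I)$. Therefore
$$
\dim\ker(T-\mu I)\geq r(T)-\codim\cR(T_0-\mu I),
$$
with equality if $T-\mu I$ is surjective. It remains to add the same relation for $\nu$ and to use (\ref{vn}). \eop

\subsection{Clifford parts and neutral parts of $S^*$.}
\begin{definition}\label{parts}
Let $T\subset S^*$ be a closed densely defined operator in a closed subspace $\fH_0=J\fH_0$ of $\fH$. We call $T$ a \emph{Clifford part} of $S^*$ if there is a fundamental symmetry $R$ in $\fH_0$ such that, in $\fH_0$,
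$$
JR=-RJ,\qquad TJ=JT,\qquad TR=RT .
$$
It is \emph{admissible} if $T\cap T^*$ has an extension in $\Sigma_J$.

A \emph{neutral part} of $S^*$ is a closed densely defined operator $L\subset S^*$ in a closed subspace $\fL$ on which $[\cdot,\cdot]$ vanishes.
\end{definition}

The adjoints $T^*$ and $L^*$ are always taken in $\fH_0$ and $\fL$, respectively.

These two notions correspond to each other. If $L$ is a neutral part, then $\fL\perp J\fL$, and the formulas
\begin{equation}\label{TL}
\fH_0=\fL\oplus J\fL,\qquad R=I\oplus(-I),\qquad T=L\oplus JLJ
\end{equation}
define a Clifford part. Conversely, every Clifford part has the form (\ref{TL}) with $\fL=\ker(R-I)$, because $J$ maps $\ker(R-I)$ onto $\ker(R+I)$. Clearly,
\begin{equation}\label{twice}
r(T)=2r(L),\qquad r(T^*)=2r(L^*).
\end{equation}

For $f,g\in\fL$ we have $(f,g)=2(P_+f,P_+g)=2(P_-f,P_-g)$. Hence
\begin{equation}\label{forms}
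\omega_L(f,g)=2\omega_{S_+^*}(P_+f,P_+g)=2\omega_{S_-^*}(P_-f,P_-g),\qquad f,g\in\cD(L),
\end{equation}
and therefore
\begin{equation}\label{rbound}
r(L)\leq\min\{p+p',\,q+q'\}.
\end{equation}

For a Clifford part $T$, denote by $\widehat S$ the closure of the restriction of $S^*$ to $\cD(S)+\cD(T_0)$, where $T_0=T\cap T^*$. The form $\omega_{S^*}(f,g)$ is continuous in the graph norm. It vanishes if $f$ or $g$ lies in $\cD(S)$, and also if $f\in\cD(T_0)$ and $g\in\cD(T)$. Hence $\widehat S$ is a symmetric extension of $S$ commuting with $J$, and
\begin{equation}\label{orth}
\omega_{S^*}(f,g)=0,\qquad f\in\cD(\widehat S),\quad g\in\cD(T).
\end{equation}
Admissibility of $T$ means that $\widehat S$ has a $J$-self-adjoint extension, that is, that its indices satisfy the equality in (\ref{ind}).

\begin{lemma}\label{hat}
Let $T$ be a Clifford part of $S^*$, and extend $R$ by zero to $\fH\ominus\fH_0$.
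\begin{enumerate}
\item[(i)] The identity $\widehat SRf=R\widehat Sf$ holds on a subspace of $\cD(\widehat S)$ of codimension at most $r(T^*)$.
\item[(ii)] If $r(T^*)=0$, then $\fH_0$ reduces $\widehat S$, and the part of $\widehat S$ in $\fH_0$ is $T^*$.
\item[(iii)] If $S$ has finite deficiency indices and $\Sigma_J\neq\emptyset$, then $T$ is admissible.
\end{enumerate}
\end{lemma}
\emph{Proof.} Let $P=R^2$ be the orthogonal projection onto $\fH_0$. By (\ref{orth}), every $f\in\cD(\widehat S)$ satisfies $Pf\in\cD(T^*)$ and $T^*Pf=P\widehat Sf$. The condition $Pf\in\cD(T_0)$ defines a subspace of codimension at most $r(T^*)$. For $f$ in this subspace,
$$
\widehat SPf=T_0Pf=P\widehat Sf,\qquad \widehat SRf=T_0RPf=RT_0Pf=R\widehat Sf .
$$
This proves (i) and (ii). Statement (iii) follows from Lemma \ref{fin}, since $\widehat S$ is $J$-symmetric. \eop

\subsection{Operators with a prescribed characteristic function.}
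For the counterexamples we use the following realization theorem \cite{DM,LT}; see also \cite[Chapter 4]{BHS}. Let $M$ be a holomorphic function on $\dC_+$ whose values are bounded operators in a separable Hilbert space $\mathcal H$, with $\im M(\mu)$ positive and boundedly invertible. Then $M$ is the Weyl function of a boundary triplet $(\mathcal H,\Gamma_0,\Gamma_1)$ of a simple densely defined closed symmetric operator if and only if, as $y\to+\infty$,
\begin{equation}\label{dense}
y^{-1}(M(iy)h,h)\to0,\qquad y\im(M(iy)h,h)\to\infty\qquad(h\neq0).
\end{equation}

Let $\Theta$ be holomorphic on $\dC_+$ with $\|\Theta(\mu)\|\leq\frac12$. The theorem applies to $M=i(I+\Theta)(I-\Theta)^{-1}$, since $\|M\|\leq3$ and $\im M\geq\frac13I$. Denote the resulting operator by $S[\Theta]$. Both of its deficiency indices equal $\dim\mathcal H$. The map $\Psi=2^{-1/2}(\Gamma_1+i\Gamma_0,\Gamma_1-i\Gamma_0)$ sends $\cD(S[\Theta]^*)$ onto $\mathcal H\oplus\mathcal H$, and
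$$
\omega_{S[\Theta]^*}(f,g)=[\Psi f,\Psi g]_Z,\qquad [x,y]_Z:=(x_1,y_1)-(x_2,y_2).
$$
Writing $G_X=\{(u,Xu):u\in\mathcal H\}$ for the graph of an operator $X$, we have
\begin{equation}\label{graph}
\Psi\fN_\mu(S[\Theta])=G_{\Theta(\mu)},\qquad
\Psi\fN_{\overline\mu}(S[\Theta])=\{(\Theta(\mu)^*u,u):u\in\mathcal H\}
\end{equation}
for $\mu\in\dC_+$. For the scalar function $\Theta=0$ we may take
\begin{equation}\label{phil}
S[0]=-i\frac d{dx},\quad \cD(S[0])=\{f\in W_2^1(\dR):f(0)=0\},
\end{equation}
with $\Psi f=(f(0+),f(0-))$.

\section{A criterion for a given extension to have empty resolvent set}
In this section at least one of the operators $S_\pm$ has finite deficiency indices. Replacing $J$ by $-J$ if necessary, we assume that $S_-$ does.

\begin{lemma}\label{red}
For each $A\in\Sigma_J$ there is a closed symmetric operator $S'=S'_+\oplus S_-$ with finite deficiency indices such that $S\subset S'\subset A$.
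\end{lemma}
\emph{Proof.} Let $S'$ be the restriction of $A$ to $\{f\in\cD(A):P_-f\in\cD(S_-)\}$. Since $A\subset S^*$ and $\dim\cD(S_-^*)/\cD(S_-)<\infty$, this is a closed extension of $S$ of finite codimension in $A$. If $f\in\cD(S')$, then $P_-f\in\cD(S)\subset\cD(S')$. Hence $S'$ commutes with $J$ and has the form $S'_+\oplus S_-$. Finally, $JS'=S'_+\oplus(-S_-)$ is a restriction of finite codimension of the self-adjoint operator $JA$. So $S'_+$ is symmetric and has finite deficiency indices. \eop

For $A\in\Sigma_J$ put
$$
k_\pm=k_\pm(A)=\min_{\mu\in\dC_\pm}\dim\ker(A-\mu I).
$$

\begin{theorem}\label{single}
Let one of $S_\pm$ have finite deficiency indices, and let $A\in\Sigma_J$.
\begin{enumerate}
\item[(i)] There is a neutral part $L\subset A$ such that
$$
r(L)-r(L^*)=k_++k_-,\qquad \dim\ker(L-\mu I)=k_\pm\quad(\mu\in\dC_\pm),
$$
and the Clifford part $L\oplus JLJ$ is admissible.
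\item[(ii)] The resolvent set of $A$ is empty if and only if $k_++k_->0$. This holds if and only if $A$ extends a neutral part $L$ with $r(L^*)<r(L)$.
\item[(iii)] If $S$ is balanced, then $k_+=k_-$.
\end{enumerate}
\end{theorem}
\emph{Proof.} Take $S'$ from Lemma \ref{red}. For non-real $\mu$, the operator $A-\mu I$ is a finite-dimensional extension of the Fredholm operator $S'-\mu I$. Hence it is Fredholm. Moreover,
\begin{equation}\label{coker}
\cR(A-\mu I)^\perp=J\ker(A-\overline\mu I).
\end{equation}
Let $\Lambda$ be the set of all $\mu\in\dC_\pm$ with $\dim\ker(A-\mu I)=k_\pm$. By the theory of analytic Fredholm functions \cite[Section XI.8]{GGK}, the complement of $\Lambda$ has no accumulation points in $\dC\setminus\dR$, and near each point of $\Lambda$ the spaces $\ker(A-\mu I)$ have a basis depending holomorphically on $\mu$. In particular, we can fix $\mu_0\in\dC_+$ with $\mu_0,\overline\mu_0\in\Lambda$.

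(i) Let $\fL_0$ be the linear span of the spaces $\ker(A-\mu I)$, $\mu\in\Lambda$, and let $\fL$ be its closure. If $Af=\mu f$ and $Ag=\nu g$ with $\mu,\nu\in\Lambda$, then $(\mu-\overline\nu)[f,g]=0$. So $[f,g]=0$ for $\mu\neq\overline\nu$. The same holds for $\mu=\overline\nu$, because $f$ is a limit of eigenvectors belonging to points of $\Lambda\setminus\{\mu\}$. Thus $[\cdot,\cdot]$ vanishes on $\fL$, and the closure $L$ of the restriction of $A$ to $\fL_0$ is a neutral part. By (\ref{rbound}), $r(L)<\infty$.

Let $\mu$ be any non-real number. The range of $L-\mu I$ is closed, since it is a finite-dimensional extension of the closed subspace $\cR((L\cap L^*)-\mu I)$. It contains $\ker(A-\nu I)$ for all $\nu\in\Lambda\setminus\{\mu\}$. These kernels span a dense subspace of $\fL$, by the same limiting argument. Hence $L-\mu I$ is surjective, and Lemma \ref{count} gives
$$
\dim\ker(L-\mu I)+\dim\ker(L-\nu I)=r(L)-r(L^*),\qquad\mu\in\dC_+,\ \nu\in\dC_- .
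$$
So $\dim\ker(L-\mu I)$ is constant in each half-plane. The constants are $k_\pm$, because $\ker(L-\mu I)=\ker(A-\mu I)$ for $\mu\in\Lambda$.

Since $L\subset A\subset(S')^*$, the operator $L\oplus JLJ$ is also a Clifford part of $(S')^*$. By Lemma \ref{hat}(iii) it is admissible for $S'$, and hence for $S$.

(ii) If $k_+=k_-=0$, then $\mu_0\in\rho(A)$ by (\ref{coker}). If $k_++k_->0$, then (i) provides a neutral part $L\subset A$ with $r(L^*)<r(L)$. Finally, suppose that such an $L$ exists. By (\ref{rbound}) and Lemma \ref{count}, one of the half-planes $\dC_\pm$ consists of eigenvalues of $L$, and hence of $A$. The spectrum of $A$ is closed and symmetric about $\dR$, so $\rho(A)=\emptyset$.

(iii) Here $q=q'<\infty$. By (\ref{ind}) applied to $S'$, the operator $S'_+$ has equal indices $\langle m,m\rangle$. Both $\dim\cD(A)/\cD(S')$ and $\codim\cR(S'-\mu_0I)$ are then equal to $m+q$. Hence $A-\mu_0I$ has index zero. By (\ref{coker}) this index is $k_+-k_-$. \eop

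The next statement takes the place of the equality of characteristic functions in \cite[Theorem 3.1]{KT}.

\begin{corollary}\label{sections}
Let $S$ have finite deficiency indices, and let $\Sigma_J\neq\emptyset$. Then $\Sigma_J$ contains an operator with empty resolvent set if and only if on some disc in $\dC\setminus\dR$ there are holomorphic functions $f_\pm(\mu)\in\fN_\mu(S_\pm)$, not identically zero, with $\|f_+(\mu)\|=\|f_-(\mu)\|$.
\end{corollary}
\emph{Proof.} If $\rho(A)=\emptyset$, take $f_\pm=P_\pm f$, where $f(\mu)$ is an element of a local holomorphic basis of $\ker(A-\mu I)$, $\mu\in\Lambda$.

Conversely, put $f=f_++f_-$. The function $[f(\mu),f(\nu)]$ is holomorphic in $(\mu,\overline\nu)$ and vanishes for $\mu=\nu$. Hence it vanishes identically. So the restriction of $S^*$ to $\cD(S)+\mbox{span}\{f(\mu)\}$ is $J$-symmetric. By Lemma \ref{fin} it extends to some $A\in\Sigma_J$. Since $f(\mu)\neq0$ for some $\mu\in\Lambda$, we get $k_++k_->0$. \eop

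\section{Clifford symmetry for arbitrary deficiency indices}
From now on the deficiency indices of $S_\pm$ are unrestricted.

\subsection{Exact symmetry and the unbalanced case.}
\begin{definition}\label{defex}
An \emph{exact Clifford extension} of $S$ is a closed symmetric extension of the form $E\oplus H$, where the summands act in $J$-invariant subspaces and commute with $J$, the operator $H$ is self-adjoint, and $E$ is not self-adjoint and commutes with a fundamental symmetry $R$ of its space such that $JR=-RJ$.
\end{definition}

The construction in the following lemma is known; see \cite[Section 1]{KT} and \cite[Section 2.2]{KP}.

\begin{lemma}\label{known}
If $S$ has an exact Clifford extension $E\oplus H$, then $\Sigma_J$ contains an operator with empty resolvent set. Moreover, $T=E^*$ is an admissible Clifford part of $S^*$ with $0=r(T^*)<r(T)$.
\end{lemma}
\emph{Proof.} With respect to $\ker(R-I)\oplus\ker(R+I)$ we have $E=K\oplus JKJ$, where $K\subsetneq K^*$. The operator $A=K^*\oplus JKJ\oplus H$ extends $E\oplus H$ and satisfies $A^*=JAJ$. The operators $K-\mu I$ and $K^*-\mu I$ cannot both be bijective, so $\rho(A)=\emptyset$. The second assertion follows from $E^*\oplus H\subset S^*$ and $T\cap T^*=E\subset A$. \eop

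\begin{proposition}\label{unbal}
If $\Sigma_J\neq\emptyset$ and $S$ is not balanced, then $S$ has an exact Clifford extension.
\end{proposition}
\emph{Proof.} Replacing $J$ by $-J$, we may assume that $q+q'\leq p+p'$. Replacing $S$ by $-S$, we may assume that $q'\leq q$, and that $p'\leq p$ if $q'=q$. We claim that
$$
p=p'+k,\qquad q=q'+k
$$
for some cardinal $k\geq1$. If $q$ is finite, then (\ref{ind}) gives this with $k=q-q'$, and $k\neq0$ because $S$ is not balanced. Let $q$ be infinite. If $p<q$, then $p'\geq q>p$, and (\ref{ind}) forces $q'=p'$. This gives $q'=q$ and $p'>p$, which was excluded. Hence $p\geq q\geq q'$ and $p=p+q'=p'+q$. So we can take $k=q$.

It follows that each of $S_\pm$ has a maximal symmetric extension with deficiency indices $\langle k,0\rangle$. By von Neumann's theorem, that is, by the Wold decomposition of the Cayley transform, it has the form $E_\pm\oplus H_\pm$. Here $H_\pm$ is self-adjoint, and $E_\pm$ is unitarily equivalent to the sum of $k$ copies of the minimal operator $-i\,d/dx$ in $L_2(\dR_+)$. Choose a unitary $W$ with $WE_+=E_-W$, and put
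$$
E=E_+\oplus E_-,\qquad H=H_+\oplus H_-,\qquad R=\begin{pmatrix}0&W^{-1}\\ W&0\end{pmatrix}.
$$
Then $E\oplus H$ is the required extension. \eop

\subsection{The general case.}
\begin{theorem}\label{main}
Let $S$ be a closed densely defined symmetric operator with $SJ=JS$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma_J$ contains an operator with empty resolvent set.
\item[(ii)] $S^*$ has an admissible Clifford part $T$ with $r(T^*)<r(T)$.
\end{enumerate}
If they hold and $S$ is not balanced, then $T$ can be chosen with $r(T^*)=0$. If they hold and $S$ is balanced, then $T$ can be chosen with
\begin{equation}\label{bound}
r(T^*)+4\leq r(T)\leq4n,\qquad n=\min\{p,q\}.
\end{equation}
Admissibility in {\rm(ii)} may be replaced by the condition $\Sigma_J\neq\emptyset$, unless $S$ is balanced and $\max\{p,q\}$ is infinite.
\end{theorem}
\emph{Proof.} Each of (i) and (ii) implies $\Sigma_J\neq\emptyset$. If $S$ is not balanced, all assertions therefore follow from Proposition \ref{unbal} and Lemma \ref{known}. Let $S$ be balanced.

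Suppose that $A\in\Sigma_J$ and $\rho(A)=\emptyset$. By Theorem \ref{single}, $k_+=k_-\geq1$, and there is a neutral part $L$ such that $r(L)-r(L^*)=2k_+$ and $T=L\oplus JLJ$ is admissible. By (\ref{rbound}), $r(L)\leq2n$. Now (\ref{twice}) gives (\ref{bound}), and hence (ii).

Conversely, let $T=L\oplus JLJ$ satisfy (ii). Then $r(L^*)<r(L)\leq2n$. Let $B$ be the restriction of $S^*$ to $\cD(\widehat S)+\cD(L)$. Since $L\cap L^*\subset\widehat S$, it is a finite-dimensional extension of $\widehat S$. The Hermitian form $\omega_{S^*}(f,Jg)$ vanishes on $\cD(B)$. Indeed, for $f,g\in\cD(\widehat S)$ this holds because $\widehat S$ is symmetric and commutes with $J$. For $f\in\cD(\widehat S)$ and $g\in\cD(L)$ it follows from (\ref{orth}), and for $f,g\in\cD(L)$ it follows from $\fL\perp J\fL$. Thus $B$ is $J$-symmetric. As $T$ is admissible, Lemma \ref{fin} gives $A\in\Sigma_J$ with $A\supset B\supset L$. By Theorem \ref{single}(ii), $\rho(A)=\emptyset$.

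For balanced $S$ with finite indices, the last assertion is Lemma \ref{hat}(iii). \eop

\begin{corollary}\label{exact}
Suppose that $S$ is not balanced, or that it is balanced with $n\leq1$. Then $\Sigma_J$ contains an operator with empty resolvent set if and only if $S$ has an exact Clifford extension.
\end{corollary}
\emph{Proof.} By Lemma \ref{known} and Proposition \ref{unbal}, only necessity in the balanced case remains. The value $n=0$ is excluded by (\ref{bound}), so we may assume $n=q=1$. The operator $T$ constructed in the last proof has $r(T^*)=0$ and $r(T)=4$, and $k_\pm=1$. Hence $E=T^*$ is a symmetric operator with indices $\langle2,2\rangle$ which commutes with $\Cl$. Its parts $E_\pm$ in $P_\pm\fH_0$ are unitarily equivalent by means of $R$, so both have indices $\langle1,1\rangle$.

By Lemma \ref{hat}(ii), $\widehat S=E\oplus F_+\oplus F_-$ with symmetric operators $F_\pm$ in $P_\pm(\fH\ominus\fH_0)$. Since $E_-\oplus F_-$ extends $S_-$ and $q=q'=1$, the operator $F_-$ is self-adjoint. Relation (\ref{ind}) for $\widehat S$ now shows that $F_+$ has equal deficiency indices. Let $H_+$ be a self-adjoint extension of $F_+$, and put $H=H_+\oplus F_-$. \eop

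If $p=p'=q=q'=1$, then every proper symmetric extension of $S_\pm$ is self-adjoint, so an exact Clifford extension must be $S$ itself. If $S$ is also simple, the summand $H$ is absent. In this case Corollary \ref{exact} is \cite[Theorem 4.3]{KT}. The uniqueness of the $C$-symmetry in \cite[Theorem 4.1]{KT} also extends to all indices.

\begin{corollary}
Let $S$ be simple, let $\Sigma_J\neq\emptyset$, and let $\rho(A)\neq\emptyset$ for all $A\in\Sigma_J$. Then $C=J$ is the only bounded operator with $C^2=I$, $JC>0$ and $SC=CS$.
\end{corollary}
\emph{Proof.} The positive operator $Q=JC$ commutes with $S$ and satisfies $JQJ=Q^{-1}$. The graph of $S$ reduces $Q\oplus Q$. Hence $R=\sgn(\log Q)$ satisfies $RS\subset SR$ and $JR=-RJ$. If $C\neq J$, then $\fH_0=R^2\fH\neq\{0\}$ reduces $S$ and $J$. By simplicity, the part $E$ of $S$ in $\fH_0$ is not self-adjoint. Since $E\subset S$, the operator $T=E^*$ satisfies (ii) of Theorem \ref{main}, a contradiction. \eop

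\subsection{Sharpness.}
\begin{theorem}\label{sharp}
Let $p,q$ be cardinals with $1\leq n=\min\{p,q\}<\infty$. There is a simple operator $S=S_+\oplus S_-$, where $S_+$ and $S_-$ have indices $\langle p,p\rangle$ and $\langle q,q\rangle$, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma_J$ contains an operator with empty resolvent set.
\item[(ii)] Every Clifford part $T$ of $S^*$ with $r(T^*)<r(T)$ satisfies $r(T^*)\geq4(n-1)$.
\end{enumerate}
In particular, for $n\geq2$ the operator $S$ has no exact Clifford extension.
\end{theorem}
\emph{Proof.} We may assume that $q=n$. The last assertion follows from (ii) and Lemma \ref{known}.

{\bf Step 1.} Let $Y(\mu)$, $B_1(\mu)$, $B_2(\mu)$ be matrices of sizes $n\times n$, $n\times(n-1)$, $(n-1)\times n$ whose entries are the functions $\varepsilon e^{it_j\mu}$. Here the numbers $t_j>0$, one for each entry, are linearly independent over $\mathbb Q$. Put $X=Y+B_1B_2$, so that $X=Y$ if $n=1$. Choose $\varepsilon>0$ so small that $\|X(\mu)\|,\|Y(\mu)\|\leq\frac12$ on $\dC_+$.

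Distinct monomials in the functions $e^{it_j\mu}$ are distinct exponentials, so these functions are algebraically independent. Every singular $n\times n$ matrix is the product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. Therefore:
\begin{itemize}
\item[$(*)$] a polynomial which vanishes at $(X(\mu),Y(\mu))$ for all $\mu\in\dC_+$ vanishes at every pair of matrices $(X,Y)$ with $\det(X-Y)=0$.
\end{itemize}

Let $S_\circ$ be an orthogonal sum of $m$ copies of the operator (\ref{phil}), where $n+m=p$. Put
$$
S_+=S[X]\oplus S_\circ,\qquad S_-=S[Y],
$$
and write $f=(f_X,f_\circ,f_Y)$ accordingly. The condition $\Psi f_X=\Psi f_Y$, together with a self-adjoint extension of $S_\circ$, defines an operator $A\in\Sigma_J$. Since $X(\mu)-Y(\mu)$ is singular, $G_{X(\mu)}\cap G_{Y(\mu)}\neq\{0\}$. By (\ref{graph}), every $\mu\in\dC_+$ is an eigenvalue of $A$. This proves (i).

{\bf Step 2.} Let $T=L\oplus JLJ$ satisfy $r(T^*)<r(T)$, and let $\kappa_\pm$ be the minimum of $\dim\ker(L-\mu I)$ over $\mu\in\dC_\pm$. By (\ref{rbound}) and Lemma \ref{count},
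\begin{equation}\label{kk}
\kappa_++\kappa_-\geq r(L)-r(L^*)\geq1 .
\end{equation}
We shall prove that, for either sign,
\begin{equation}\label{claim}
\kappa_\pm\geq1\quad\Longrightarrow\quad\kappa_\pm=1\ \mbox{ and }\ r(L)=2n .
\end{equation}
Then (\ref{kk}) gives $r(L^*)\geq2n-2$, and (ii) follows from (\ref{twice}).

Suppose that $\kappa_+\geq1$. Let $\cM\subset\dC^{2n}\times\dC^{2n}$ be the space of all pairs $(\Psi f_X,\Psi f_Y)$, where $f$ runs over the linear span of the kernels $\ker(L-\mu I)$, $\mu\in\dC_+$. For such $f$, all components of $f_\circ$ vanish on the negative half-line, so $\omega_{S_\circ^*}(f_\circ,f_\circ)\geq0$. Hence (\ref{forms}) gives
\begin{equation}\label{expand}
[x,x]_Z\leq[y,y]_Z,\qquad(x,y)\in\cM .
\end{equation}
If $Lf=\mu f$, then $[\Psi f_Y,\Psi f_Y]_Z=\im\mu\,\|f\|^2$, again by (\ref{forms}). So the map $f\mapsto\Psi f_Y$ is injective on $\ker(L-\mu I)$. By (\ref{graph}), the inequality
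\begin{equation}\label{rank}
\dim\big(\cM\cap(G_X\times G_Y)\big)\geq\kappa_+
\end{equation}
holds for $(X,Y)=(X(\mu),Y(\mu))$, $\mu\in\dC_+$. The intersection in (\ref{rank}) is the kernel of the map
$$
\cM\ni(x,y)\mapsto(x_2-Xx_1,\ y_2-Yy_1).
$$
Thus (\ref{rank}) means that certain minors, which are polynomials in $(X,Y)$, vanish. By $(*)$, it holds for all matrices $X,Y$ with $\det(X-Y)=0$.

{\bf Step 3.} Fix a matrix $X$ with $\|X\|<1$, and put
$$
K=\{y\in\dC^{2n}:(x,y)\in\cM\mbox{ for some }x\in G_X\}.
$$
The form $[\cdot,\cdot]_Z$ is positive definite on $G_X$. By (\ref{expand}) it is non-negative on $K$, so $\dim K\leq n$. It also follows from (\ref{expand}) that $(x,0)\in\cM$ with $x\in G_X$ is possible only for $x=0$. Hence (\ref{rank}) yields
\begin{equation}\label{meet}
\dim(K\cap G_Y)\geq\kappa_+\qquad\mbox{whenever}\quad\det(X-Y)=0 .
\end{equation}

We show that $K=G_X$. Suppose that $v=(u,Xu)\notin K$; then $u\neq0$. In the $(2n-1)$-dimensional space $\dC^{2n}/\dC v$, the images of $K$ and of $\{0\}\oplus\dC^n$ have dimension at most $n$. Choose an $(n-1)$-dimensional subspace which meets both images trivially. Its preimage $G$ in $\dC^{2n}$ has dimension $n$, contains $v$, and meets both $K$ and $\{0\}\oplus\dC^n$ trivially. Therefore $G=G_Y$ for a matrix $Y$ with $Yu=Xu$, which contradicts (\ref{meet}). Thus $G_X\subset K$, and equality follows from $\dim K\leq n$.

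Taking $Y$ in (\ref{meet}) so that $X-Y$ has rank $n-1$, we get $\kappa_+=1$. Further, the spaces $G_X$ with $\|X\|<1$ span $\dC^{2n}$. So $f\mapsto\Psi f_Y$ maps $\cD(L)$ onto $\dC^{2n}$, and $r(L)=2n$ by (\ref{forms}). This proves (\ref{claim}) for $\kappa_+$.

For $\kappa_-$, interchange the two components of $\Psi$ and change the signs of all the forms $\omega$. By (\ref{graph}), the same argument applies with $(X(\mu)^*,Y(\mu)^*)$ in place of $(X(\mu),Y(\mu))$. This pair also has property $(*)$, as one sees by complex conjugation. \eop

The exception at the end of Theorem \ref{main} cannot be removed either.

\begin{proposition}\label{adm}
There is a balanced operator $S$ with $p=\aleph_0$ and $q=1$ such that $S^*$ has a Clifford part with $0=r(T^*)<r(T)$, although $\rho(A)\neq\emptyset$ for all $A\in\Sigma_J$.
\end{proposition}
\emph{Proof.} Let $N_1,N_2,\dots$ be an enumeration of the matrix units in $\ell_2$, and let $t_j\in(1,2)$ be distinct. Put
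$$
\Theta(\mu)=\sum_{j\geq1}2^{-j-1}e^{it_j\mu}N_j,\qquad S_+=S[\Theta],
$$
and let $S_-$ be the operator (\ref{phil}). The minimal operator $E_-=-i\,d/dx$ in $L_2(\dR_+)$ is an orthogonal summand of $S_-$. The operator $S_+$ has a symmetric extension with indices $\langle1,0\rangle$, whose simple part $E_+$ is unitarily equivalent to $E_-$. Hence $T=E_+^*\oplus E_-^*$ is a Clifford part of $S^*$ with $r(T^*)=0$ and $r(T)=2$.

Write $\Psi P_+f=(x_1,x_2)$ and $\Psi P_-f=(y_1,y_2)$. Every $A\in\Sigma_J$ is given by a condition $(x_1,y_2)=U(x_2,y_1)$ with a unitary operator $U=(U_{jl})_{j,l=1}^2$ in $\ell_2\oplus\dC$. Suppose that $\rho(A)=\emptyset$. By Theorem \ref{single}, each $\mu\in\dC_+$ is an eigenvalue of $A$. An eigenvector satisfies $x_2=\Theta(\mu)x_1$ and $y_2=0$. Hence $x_1=(I-U_{11}\Theta(\mu))^{-1}U_{12}y_1$ with $y_1\neq0$, and
$$
U_{22}+\sum_{l\geq0}U_{21}\Theta(\mu)\big(U_{11}\Theta(\mu)\big)^lU_{12}=0 .
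$$
By continuity this holds for real $\mu$ as well. There the left-hand side is an absolutely convergent series of exponentials, so the coefficient of each frequency is zero. The terms with $l\geq1$ have frequencies greater than $2$. Thus $U_{22}=0$, and $U_{21}N_jU_{12}=0$ for all $j$. The second relation gives $U_{12}=0$ or $U_{21}=0$. This is impossible for a unitary operator with $U_{22}=0$. \eop

\section{Examples}
\subsection{A Schr\"odinger operator with a point interaction.}
Let $\fH_\pm=L_2(0,1)$, $c\in(0,1)$ and $\alpha\in\dR\setminus\{0\}$. Let $S_-$ be the minimal operator $-d^2/dx^2$, and let $S_+$ be the minimal operator $-d^2/dx^2+\alpha\delta(x-c)$. Thus $\cD(S_+^*)$ consists of the functions in $W_2^2(0,c)\oplus W_2^2(c,1)$ which are continuous at $c$ and satisfy $y'(c+)-y'(c-)=\alpha y(c)$. Here $p=q=n=2$.

\begin{proposition}
The set $\Sigma_J$ contains an operator with empty resolvent set. If $c$ is irrational, then $S$ has no exact Clifford extension.
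\end{proposition}
\emph{Proof.} Both $S_+^*$ and $S_-^*$ extend the operator $T_1=-d^2/dx^2$ with domain $\{y\in W_2^2(0,1):y(c)=0\}$. The domain of $T_1^*$ consists of the functions in $W_2^2(0,c)\oplus W_2^2(c,1)$ which are continuous at $c$ and satisfy $y=y'=0$ at $0$ and $1$. Hence $r(T_1)=4$ and $r(T_1^*)=2$. Let $R$ interchange the two copies of $L_2(0,1)$. Then $T=T_1\oplus T_1$ is a Clifford part with $r(T^*)=4<8=r(T)$, and Theorem \ref{main} applies.

Let $c$ be irrational, and suppose that $E\oplus H$ is an exact Clifford extension. Extend the unitarily equivalent operators $E_\pm$ further in the same way, if necessary. We obtain symmetric extensions of $S_+$ and $S_-$ with indices $\langle1,1\rangle$ and a common Weyl function $m$.

The adjoint of each of these two extensions is given by one boundary condition $\beta(y)=0$. The maps $\beta,\Gamma_0,\Gamma_1$ are linear forms in $y(0),y'(0),y(1),y'(1)$. Let $y_1,y_2$ be the standard fundamental system at $0$, and let $\Phi_\pm(\mu)$ be the transfer matrix from $0$ to $1$. The defect subspace is spanned by $\beta(y_2)y_1-\beta(y_1)y_2$. Since $\det\Phi_\pm=1$, the values of $\Gamma_0,\Gamma_1$ on this vector are affine functions of $\Phi_\pm$.

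Put $z=\sqrt\mu$. Applied to $S_-$, the last remark shows that $m$ lies in the field $\mathbb F=\dC(z,e^{iz})$, and that $m$ is meromorphic in $\dC$ and real on $\dR$. By (\ref{dense}) it is not rational. Applied to $S_+$, the remark gives
\begin{equation}\label{mm}
a_1+\tr(C_1\Phi_+)=m\,\big(a_0+\tr(C_0\Phi_+)\big)
\end{equation}
with constant numbers $a_j$ and matrices $C_j$, where the last bracket is not identically zero. With $t=(1-2c)z$, multiplication of transfer matrices yields
$$
\Phi_+=\Phi_0+\frac\alpha2\begin{pmatrix}z^{-1}\sin t&z^{-2}\cos t\\ \cos t&-z^{-1}\sin t\end{pmatrix},\qquad
\tr\Phi_+=2\cos z+\alpha\frac{\sin z}z,
$$
where $\Phi_0$ has entries in $\mathbb F$. As $c$ is irrational, the functions $1,\sin t,\cos t$ are linearly independent over $\mathbb F$. The coefficients of $\sin t$ and $\cos t$ in $\tr(C_j\Phi_+)$ are rational in $z$. Since $m$ is not rational, (\ref{mm}) forces them to vanish. Hence $C_0$ and $C_1$ are multiples of $I$.

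So $m$ is a M\"obius transform of $\tr\Phi_+$. The transform is real, because both functions are real on $\dR$. Therefore $\tr\Phi_+$ takes no real values in $\dC_+$. But $\tr\Phi_+\sim e^{-iz}$ along the positive imaginary $\mu$-axis, so its argument is unbounded there. This is a contradiction. \eop

\subsection{Momentum operators on finitely many intervals.}
Let $S_+$ and $S_-$ be the orthogonal sums of the minimal operators $-i\,d/dx$ on the finite intervals $(0,a_1),\dots,(0,a_p)$ and $(0,b_1),\dots,(0,b_q)$, respectively.

\begin{proposition}
The set $\Sigma_J$ contains an operator with empty resolvent set if and only if $\sum_{j\in I_+}a_j=\sum_{l\in I_-}b_l$ for some non-empty index sets $I_\pm$.
\end{proposition}
\emph{Proof.} Suppose that the sums are equal. Join the intervals in each of the groups $I_\pm$ into one interval by continuity conditions, and impose periodic conditions on the remaining intervals. This is an exact Clifford extension, and Lemma \ref{known} applies.

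Conversely, each $A\in\Sigma_J$ is given by $(f_j(0),g_l(b_l))=U(f_j(a_j),g_l(0))$ with a unitary matrix $U$. Its eigenvalues are the zeros of
$$
\det\big(I-U\,\mbox{diag}(e^{ia_j\mu},e^{-ib_l\mu})\big).
$$
If $\rho(A)=\emptyset$, this exponential polynomial vanishes identically by Theorem \ref{single}. The term $1$ in its expansion by principal minors must then be cancelled by another term of frequency zero. \eop

For $a_1=a_2=1$ and $b_1=2$ we obtain a simple operator $S$ with $n=1$ which has an extension with empty resolvent set, although $S_+$ and $S_-$ are not unitarily equivalent. So the passage to an extension in Corollary \ref{exact} is necessary.

\subsection{Partial differential operators.}
Let $J=\sgn x_1$ in $L_2(\dR^d)$, and let $S$ be the closure of $(\sgn x_1)(-\Delta)$ defined on $C_0^\infty(\{x_1\neq0\})$. For $d=1$, all operators in $\Sigma_J$ have non-empty resolvent set \cite[Section 5.2]{KT}. For $d\geq2$ the four indices $p,p',q,q'$ equal $\aleph_0$. By Proposition \ref{unbal} and Lemma \ref{known}, an extension with empty resolvent set then exists.

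The answer can be the opposite one when only $S_+$ is a partial differential operator.

\begin{proposition}
Let $S_+$ be the minimal operator in $L_2(\Omega)$ of a formally symmetric differential expression of order $l\geq1$ with constant coefficients, where $\Omega\subset\dR^d$ is open. Let $S_-$ be the minimal operator in $L_2(0,1)$ of a formally symmetric expression of order $m>l$ with coefficients in $C^\infty[0,1]$ and nowhere vanishing leading coefficient. Then every $A\in\Sigma_J$ has non-empty resolvent set.
\end{proposition}
\emph{Proof.} Suppose that $A\in\Sigma_J$ and $\rho(A)=\emptyset$. Since $q=q'=m$, the operator $S$ is balanced by (\ref{ind}). By Theorem \ref{single}, there is a closed neutral subspace $\fL$ which contains, for every non-real $\mu$, a vector $f_\mu\in\fN_\mu(S)$ with $\|P_\pm f_\mu\|=1$. Let $W:\fH_+\to\fH_-$ be the partial isometry with initial space $P_+\fL$ such that $WP_+f=P_-f$ for $f\in\fL$. Below, $C$ and $c$ denote positive constants independent of $\mu$ and $j$.

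Fix $s\in(1,m/l)$, and put $\theta=1/(sl)>1/m$. The compactly supported functions of Gevrey class $s$ are dense in $L_2(\Omega)$, see \cite{Ro}. Each such function $g$ satisfies $\|S_+^jg\|\leq C^{j+1}j^{slj}$ for $j\geq1$. Therefore
$$
|(P_+f_\mu,g)|=|\mu|^{-j}|(P_+f_\mu,S_+^jg)|\leq C\big(Cj^{sl}/|\mu|\big)^j .
$$
Taking for $j$ the integer part of $(|\mu|/eC)^\theta$ when $|\mu|$ is large, we get $|(P_+f_\mu,g)|\leq C\exp(-c|\mu|^\theta)$. The vectors $h=Wg+h'$ with $h'\in\fH_-\ominus P_-\fL$ are dense in $\fH_-$, and
\begin{equation}\label{decay}
|(P_-f_\mu,h)|=|(P_+f_\mu,g)|\leq C\exp(-c|\mu|^\theta),\qquad\mu\in\dC\setminus\dR .
\end{equation}

Let $y_1(\mu),\dots,y_m(\mu)$ be the solutions of $S_-^*y=\mu y$ with the standard Cauchy data at $0$. They are entire in $\mu$, and $\|y_j(\mu)\|\leq C\exp(C|\mu|^{1/m})$ by Gronwall's inequality. Choose $h_1,\dots,h_m$ in the dense set above so that the entire function $D(\mu)=\det\big((y_j(\mu),h_k)\big)_{j,k=1}^m$ does not vanish at $0$.

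Write $P_-f_\mu=\sum_jv_jy_j(\mu)$. By Cramer's rule and (\ref{decay}),
$$
|D(\mu)v_j|\leq C\exp\big(C|\mu|^{1/m}-c|\mu|^\theta\big).
$$
Since $\|P_-f_\mu\|=1$, a bound of the same form holds for $|D(\mu)|$. By continuity it holds on all of $\dC$. As $\theta>1/m$, Liouville's theorem gives $D\equiv0$, a contradiction. \eop

\end{document}
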